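\documentclass[10pt,a4paper,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{On the Optimality of the Common Codeword in Binary Multiple Descriptions Coding with Small Excess Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers two-description coding of a binary symmetric source under Hamming distortion, the problem for which Zhang and Berger (ZB) introduced the common codeword in 1987. Its minimum sum rate is known when there is no excess rate, and in that case no common codeword is needed. We determine the minimum sum rate for all sufficiently small positive excess rates. The result holds for unequal side distortions and for every central distortion below $1/2$, and it gives a full-dimensional piece of the boundary of the rate-distortion region. On this piece the ZB scheme is exactly optimal, while the El Gamal--Cover scheme is strictly suboptimal. With lossless central reconstruction and equal side distortions, the optimal trade-off has a closed form. We also show that the common codeword is operationally necessary: in every asymptotically optimal code, the two side decoders can separately extract almost the same positive-rate quantization of the source. The converse combines a rate-distortion form of wringing, whose errors are linear in the number of defective positions, with an adaptively chosen auxiliary observation.
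\end{abstract}

\section{Introduction}

The multiple descriptions (MD) problem was first studied for two sources. For a Gaussian source under squared error, Ozarow \cite{Ozarow} showed that the region of El Gamal and Cover (EC) \cite{EGC} is complete. For the binary symmetric source (BSS) under Hamming distortion, the first bounds are due to Witsenhausen \cite{Wits}, Wolf, Wyner and Ziv \cite{WWZ}, and Witsenhausen and Wyner \cite{WW}. Berger and Zhang \cite{BZ} settled the case of \emph{no excess rate}, where the two rates add up to the minimum needed by the central decoder alone. With two half-rate descriptions and lossless central reconstruction, the least common side distortion is $(\sqrt2-1)/2$. Ahlswede \cite{Ahlswede} proved that EC is optimal without excess rate for general sources. Zhang and Berger (ZB) \cite{ZB} then showed that, for the BSS with excess rate, a codeword repeated in both descriptions improves on EC. To our knowledge, whether their scheme is optimal in this regime has remained open.

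Common codewords have since become a standard part of MD coding. Venkataramani, Kramer and Goyal \cite{VKG} used one for $L$ descriptions. Viswanatha, Akyol and Rose \cite{VAR} used one for each subset of descriptions, and showed that this enlarges the achievable region even for a Gaussian source. These gains are measured against other coding schemes. They leave open whether an optimal code has to contain a common codeword, and whether anything further is needed. The classical exact results \cite{Ozarow,Ahlswede,FuYeung} do not answer these questions, since EC is optimal in all of them. Lower bounds that apply to the BSS with excess rate appear in \cite{ZB,SSC}. Very recently, Brolin, Chen and Liu \cite{BCL} constructed a six-letter list-reconstruction problem in which ZB is optimal and EC is not, and a ternary problem in which ZB is suboptimal. The optimality of ZB therefore depends on the source and the distortion measure.

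In this paper, we answer both questions for the BSS with small excess rate. We show that ZB gives the minimum sum rate on an open neighborhood of the no-excess-rate surface, that EC fails at every point of this neighborhood with positive excess rate, and that every optimal code there contains a common codeword. For lossless central reconstruction, the optimal rate (in nats) and side distortion of each description in the symmetric case are
\begin{equation}
D=\frac{2w^2}{(1+w)(1+w^2)},\qquad
R=\log\frac{2(1-w^2)}{1+w^2}+D\log\frac{2w^2}{(1-w)^2},
\qquad w_0<w\le\sqrt2-1,
\label{eq:curve}
\end{equation}
for some $w_0<\sqrt2-1$. The endpoint $w=\sqrt2-1$ is the Berger--Zhang point. Our statements are exact rather than asymptotic in the excess rate. However, we do not compute the size of the neighborhood, and large excess rates remain open.

The proof builds on several known ideas. An auxiliary observation that makes the descriptions conditionally independent goes back to Ozarow \cite{Ozarow}; see also \cite{WA,SSC}. Removing dependence by conditioning is the wringing method of \cite{BZ,Ahlswede}. We also use conditionally independent copies as in \cite{ZY}, the telescoping argument behind the sum identity of \cite{CK}, and conditioning on a weak Gaussian observation as in \cite{EM}. The new element is a way to extract a common codeword from an arbitrary code, with an error smaller than the penalty that the code pays for its own defects.

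\section{Formal definition and ZB coding scheme}

All source and reconstruction letters lie in $\{\pm1\}$, and logarithms are natural. The source word $X$ is uniform on $\{\pm1\}^n$. The encoder produces two indices $J_1,J_2$ at rates $R_1,R_2$. The side decoders output words $A=A(J_1)$ and $B=B(J_2)$, and the central decoder outputs $C=C(J_1,J_2)$. We write $T=(A,B,C)$. With $d_H$ denoting Hamming distance, the distortions are
\[
d_1=\tfrac1nEd_H(X,A),\qquad d_2=\tfrac1nEd_H(X,B),\qquad d_{12}=\tfrac1nEd_H(X,C).
\]
The rate-distortion (RD) region is the closure of the set of tuples $(R_1,R_2,\mathbf D)$, $\mathbf D=(D_1,D_2,D_{12})$, for which some code has $d_{\mathcal K}\le D_{\mathcal K}$ for $\mathcal K\in\{1,2,12\}$. The least sum rate at $\mathbf D$ is denoted by $R^*(\mathbf D)$. It is at least $R_X(D_{12})$, where $R_X$ is the RD function of the source, and the difference is the \emph{excess rate}.

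We use the same symbols for single letters when there is no ambiguity. Relative entropy is denoted by $\KL$, the minimum of $a$ and $b$ by $a\wedge b$, and the Euclidean norm by $\|\cdot\|$. We will often use Pinsker's inequality in the following form: if two laws on $\{\pm1\}$ have means differing by $v$, their relative entropy is at least $v^2/2$.

\begin{thm}[\cite{ZB,VKG,WCZCP}]\label{thm:ZB}
Let $(V,A,B,C)$ be jointly distributed with a uniform letter $X$, with $V$ finite and with distortions at most $\mathbf D$. Then $(R_1,R_2,\mathbf D)$ is in the RD region if
\begin{equation}
R_1\ge I(X;V,A),\qquad R_2\ge I(X;V,B),\qquad
R_1+R_2\ge I(X;V)+I(X;V,T)+I(A;B|V).
\label{eq:ZB}
\end{equation}
\end{thm}

\begin{rem}
The variable $V$ is the common codeword. The third bound in \eqref{eq:ZB} is at least the sum of the first two. We denote its minimum by $R_{ZB}(\mathbf D)$. Restricting $V$ to be independent of $X$ gives the EC sum rate with time sharing, $R_{EC}(\mathbf D)$. Both minima are attained, and both functions are finite, convex and nonincreasing.
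\end{rem}

\section{Optimal Test Channels for Small Excess Rate}

We begin with the single-letter optimization. Fix $r\in(0,1]$ and $p\in(1/2,1)$, and put $q=1/(2p)$. Define
\[
\nu_r(x|c)=\frac{1+rxc}{2},\qquad \mu_\theta(x)=\frac{e^{\theta x}}{2\cosh\theta}.
\]
For a law $Q$ of the letters $(X,T)$, with arbitrary $X$-marginal, let
\begin{align*}
\Phi(Q)&=I_Q(A;B)+\KL(Q_X\|\mu_0)+E_Q\,\KL\big(Q_{X|T}\|\nu_r(\cdot|C)\big),\\
\ell(Q)&=E_Q[X(qA+pB)],\qquad F_\lambda=\Phi-\lambda\ell,\qquad f=\min_QF_\lambda(Q).
\end{align*}
The function $\Phi$ is nonnegative and jointly lower semicontinuous in $(r,Q)$. The \emph{mirror image} $-Q$ is the law of $(-X,-T)$. It has the same values of $\Phi$ and $\ell$.

Associate with $(\lambda,r,p)$ the multipliers
\begin{equation}
\lambda_1=2\lambda q,\qquad\lambda_2=2\lambda p,\qquad\lambda_{12}=\log\frac{1+r}{1-r}.
\label{eq:mult}
\end{equation}
For any $(V,T)$ in Theorem \ref{thm:ZB}, expanding the mutual informations gives
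\begin{equation}
I(X;V)+I(X;V,T)+I(A;B|V)+\sum_{\mathcal K}\lambda_{\mathcal K}d_{\mathcal K}
=E\,F_\lambda(P_{X,T|V})+\lambda(p+q)+\log(1+r).
\label{eq:lag}
\end{equation}
When $r=1$, we require $C=X$ and omit the term $\lambda_{12}d_{12}$. An equal mixture of a minimizer of $F_\lambda$ and its mirror image has a uniform $X$-marginal. Hence the minimum of \eqref{eq:lag} is $f+\lambda(p+q)+\log(1+r)$.

Let $P_0$ be the law under which $A$ and $B$ are independent, $P_0(A=1)=p$, $P_0(B=1)=q$, $C=A\wedge B$, and $X$ is the output of $\nu_r$ with input $C$. Then $\Phi(P_0)=0$ and $\ell(P_0)=\delta:=2r(p+q-1)$. In particular,
\begin{equation}
f\le-\lambda\delta.\label{eq:fdelta}
\end{equation}
The first lemma is Witsenhausen's hyperbola bound \cite{Wits}, together with its equality case.

\begin{lem}\label{lem:hyp}
If $\Phi(Q)=0$, then $\ell(Q)\le\delta$, with equality only for $Q=\pm P_0$.
\end{lem}
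\begin{proof}
Here $A$ and $B$ are independent, $X$ is the output of $\nu_r$ with input $C$, and $C$ is uniform. With $e_1=Q(A\ne C)$ and $e_2=Q(B\ne C)$,
\[
\ell(Q)=2r\big[p+q-q(e_1+\tfrac12)-p(e_2+\tfrac12)\big].
\]
By the inequality of arithmetic and geometric means, it suffices to show that $(e_1+\frac12)(e_2+\frac12)\ge\frac12$. Equality $\ell(Q)=\delta$ then requires $e_1+\frac12=p$ and $e_2+\frac12=q$.

Let $\alpha=Q(A=1)$ and $\beta=Q(B=1)$. If $(2\alpha-1)(2\beta-1)\le0$, then $e_1+e_2\ge Q(A\ne B)\ge\frac12$. The product is then at least $\frac12+e_1e_2$, and $\ell(Q)=\delta$ is impossible. Otherwise we may assume $\alpha,\beta>\frac12$ by mirror symmetry. Put $e_1'=Q(A=-1,C=1)$ and $e_2'=Q(B=-1,C=1)$. Then
\[
(e_1+\tfrac12)(e_2+\tfrac12)=(\alpha+2e_1')(\beta+2e_2')\ge\alpha\beta+e_1'+e_2'\ge Q(C=1)=\tfrac12 .
\]
Equality forces $e_1'=e_2'=0$ and $C=A\wedge B$. Thus $\ell(Q)=\delta$ implies $Q=P_0$.
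\end{proof}

From now on $(r,p)$ ranges over a fixed compact subset of $(0,1]\times(1/2,1)$, and $\lambda>0$ is small. The symbols $K$ and $\kappa$ denote positive constants that depend only on this compact set and may change from line to line. All terms $o(1)$, as $\lambda\to0$, are uniform on the set.

\begin{lem}\label{lem:kkt}
Up to a mirror image, every minimizer $P$ of $F_\lambda$ satisfies $P=P_0+o(1)$ and $P_X=\mu_\theta$, where
\[
\theta=\lambda(p+q-1+o(1))>0.
\]
For $t=(a,b,c)$ define
\begin{gather*}
\gamma(a,b)=\lambda(qa+pb)-\theta,\qquad Z(t)=\cosh\gamma+rc\sinh\gamma,\qquad
\pi(x|t)=\nu_r(x|c)e^{x\gamma}/Z(t),\\
\iota(a,b)=\log\frac{P_{AB}(a,b)}{P_A(a)P_B(b)},\qquad
\rho(t)=\iota(a,b)-\log Z(t)-\log\cosh\theta-f .
\end{gather*}
Then:

(i) Under $P$, we have $C=A\wedge B$ and $P_{X|T}=\pi$.

(ii) $\rho(t)=0$ if $c=a\wedge b$, and $\rho(t)\ge\kappa_1\lambda$ otherwise, for a constant $\kappa_1>0$.

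(iii) $\kappa\lambda\le\det[P_{AB}(a,b)]\le K\lambda$.
\end{lem}
\begin{proof}
By \eqref{eq:fdelta}, $\Phi(P)\le K\lambda$ and $\ell(P)\ge\delta$. Compactness and Lemma \ref{lem:hyp} show that $P$ approaches $\pm P_0$, and we take the positive sign. Thus $P_X$ and $P_{AB}$ are strictly positive, and we can define $\theta$ by $P_X=\mu_\theta$. For every $Q$,
\begin{align*}
F_\lambda(Q)-f={}&E_Q\rho(T)+E_Q\KL(Q_{X|T}\|\pi)\\
&+\KL(Q_X\|P_X)+\KL(Q_{AB}\|P_{AB})-\KL(Q_A\|P_A)-\KL(Q_B\|P_B).
\end{align*}
The first line on the right is convex in $Q$ and vanishes at $P$. The second line is of second order in $Q-P$. Mixing into $P$ a small amount of the law with $T=t$ and $X\sim\pi(\cdot|t)$ therefore shows that $\rho(t)\ge0$ for every $t$. Taking $Q=P$ then shows that $P_{X|T}=\pi$ and that $\rho=0$ on the support of $P$.

The support contains the four triples $(a,b,a\wedge b)$. So $c=a\wedge b$ maximizes $Z(a,b,c)$, which means $(a\wedge b)\gamma(a,b)\ge0$. This gives $0\le\theta\le\lambda(p+q)$, and
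\begin{equation}
P_{AB}(a,b)=e^f\cosh\theta\;P_A(a)P_B(b)\big(1+r|\gamma(a,b)|+O(\lambda^2)\big).
\label{eq:gibbs}
\end{equation}
Summing over $b$, we see that $\sum_bP_B(b)|\gamma(a,b)|$ is the same for both values of $a$, up to $O(\lambda^2)$. Since the signs of $\gamma$ are known, this reads
\[
q(2\lambda p-2\theta)-(1-q)2\lambda q=o(\lambda),
\]
which is the stated formula for $\theta$. At $(1,1)$, $(1,-1)$, $(-1,1)$ and $(-1,-1)$, the ratio $\gamma/\lambda$ therefore equals, up to $o(1)$,
\[
1,\qquad1-2p,\qquad1-2q,\qquad1-2p-2q .
\]
These numbers are bounded away from zero, which gives (ii) and hence (i). By \eqref{eq:gibbs}, the logarithm of the odds ratio of $P_{AB}$ is $2r\lambda(1+o(1))$, which gives (iii).
\end{proof}

Fix such a minimizer $P$. Let $m(a,b)$ be the mean of $\pi(\cdot|a,b,a\wedge b)$. The next lemma provides a weak observation that makes $A$ and $B$ conditionally independent.

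\begin{lem}\label{lem:Y}
There is a channel from $(A,B)$ to $Y\in\{0,1\}$ of the form
\[
k(a,b):=P(Y=1|a,b)=\tau\big(m(a,b)-z_1\big),\qquad\kappa\lambda\le\tau\le K\lambda,\quad z_1=-r+o(1),
\]
such that $A$ and $B$ are independent given $Y$ under $P$. Moreover, $k\le K\lambda$, $P_Y(1)\ge\kappa\lambda$ and $k(1,1)-k(-1,1)\ge\kappa\lambda$.
\end{lem}
\begin{proof}
We have $m=(\tanh\gamma+rc)/(1+rc\tanh\gamma)$ with $c=a\wedge b$. Thus $m(a,b)=r(a\wedge b)+o(1)$, and the least value of $m$ is $m(-1,-1)$. Consider the quadratic polynomial
\[
\varphi(z)=\det\big[P_{AB}(a,b)(m(a,b)-z)\big].
\]
Its leading coefficient is positive and of order $\lambda$ by Lemma \ref{lem:kkt}(iii), and $\varphi(m(-1,-1))\le0$. So it has real roots $z_1\le m(-1,-1)\le z_2$. Its coefficients differ by $o(1)$ from those of $-2rpq(1-p)(1-q)(z+r)$. Hence $z_1=-r+o(1)$ and $z_2$ is of order $1/\lambda$.

Take $\tau=1/(z_2-z_1)$. Then $k\in[0,1]$ and $1-k=\tau(z_2-m)$. Both matrices $[P_{AB}k]$ and $[P_{AB}(1-k)]$ are singular, which is the required conditional independence. Finally, $P_Y(1)=\tau(\tanh\theta-z_1)$, and the remaining bounds follow.
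\end{proof}

Conditional independence can be restated as
\begin{equation}
\log\frac{P(y|a)P(y|b)}{P(y)P(y|a,b)}=\iota(a,b)\qquad\text{whenever }P(y|a,b)>0.
\label{eq:iota}
\end{equation}

\section{Converse for Arbitrary Blocklength}

We now return to words of length $n$. For $X$ uniform on $\{\pm1\}^n$ and any $T=(A,B,C)$ jointly distributed with it, define
\[
\Delta=I(A;B)+E\,\KL\big(P_{X|T}\|\nu_r^{\otimes n}(\cdot|C)\big)-\lambda E\langle X,qA+pB\rangle-nf .
\]
The following theorem says that no such distribution improves on the single-letter minimum.

\begin{thm}\label{thm:main}
There is $\lambda_0>0$, depending only on the compact set of parameters $(r,p)$, such that the following hold for all $0<\lambda\le\lambda_0$, all $n$ and all $T$.

(i) $\Delta\ge0$.

(ii) There are words $W,W'\in\{\pm1\}^n$, generated from $A$ and from $B$ respectively using independent local randomness, such that
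\[
E\,d_H(W,W')+E\,\KL\Big(P_{X|W}\Big\|\prod_i\mu_{\theta W_i}\Big)\le K\Delta/\lambda .
\]
\end{thm}

\begin{rem}
It is essential that $\lambda_0$ does not depend on $n$, and that (i) has no error term.
\end{rem}

\begin{rem}\label{rem:common}
Suppose that $\lambda$ is fixed and $\Delta=o(n)$. By (ii), the words $W$ and $W'$ agree in all but $o(n)$ positions on average. Also, $E\langle W,X\rangle=n\tanh\theta+o(n)$ and $I(X;W)=n\KL(\mu_\theta\|\mu_0)+o(n)$. Thus both side decoders hold essentially the same RD-optimal quantization of the source, at the positive rate of the ZB common codeword.
\end{rem}

\begin{proof}
We give the idea first. In a ZB code, position $i$ follows $P$ or $-P$ according to the $i$-th letter of the common codeword. Once that letter is known, the observation of Lemma \ref{lem:Y} gives a tight bound. An arbitrary code comes with no common codeword, so we construct a candidate $W$ by quantizing $A$ at a very small slope. This causes two kinds of error: $W$ may have the wrong sign, and the second decoder may be unable to reproduce it. We show that the number of these errors is at most a constant times the number of defects of the code. Each defect raises $\Delta$ by order $\lambda$, while each error loses only $o(\lambda)$.

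For the formal argument, assume $\Delta<\infty$ and put $s=\lambda^{1/4}$. We repeatedly use that $\lambda$ is small enough.

\smallskip\noindent\emph{Step 1: Extracting a common word.}
Generate $W\in\{\pm1\}^n$ from $A$ through a channel that minimizes $I(W;A)+sEd_H(A,W)$. Any word $W''$ jointly distributed with $(A,W)$ is a competitor, and $I(W'';A)\le I(W;A)+I(W'';A|W)$. Therefore
\begin{equation}
s\,E[d_H(A,W)-d_H(A,W'')]\le I(W'';A|W).
\label{eq:opt}
\end{equation}
Generate $W'$ from $B$ through the channel $P_{W|B}$, and let $\eta=Ed_H(W,W')$. The pairs $(W,B)$ and $(W',B)$ have the same law.

Passing $W$ through a fresh copy of the channel $P_{W'|W}$ gives a competitor whose information about $A$ is at most $I(W;W')$ and whose distortion is at most $Ed_H(A,W)+\eta$. Together with data processing, this yields
\begin{equation}
I(W;W')\le I(W;B)\le I(W;A)\le I(W;W')+s\eta .
\label{eq:sandwich}
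\end{equation}
In particular,
\begin{equation}
I(W';X|W)\le I(W';B|W)=I(W';B)-I(W';W)\le s\eta .
\label{eq:cheap}
\end{equation}

Define
\begin{align*}
\Gamma&=E\,\KL\Big(P_{X|W}\Big\|\prod_i\mu_{\theta W_i}\Big)=I(W;X)-\theta E\langle W,X\rangle+n\log\cosh\theta,\\
\Gamma_0&=I(W;B)-\theta E\langle W,X\rangle+n\log\cosh\theta,\qquad\Gamma_+=\max\{\Gamma_0,0\}.
\end{align*}
Since $I(W;X)\le I(W;A)$, \eqref{eq:sandwich} gives
\begin{equation}
\Gamma\le\Gamma_++s\eta .
\label{eq:gamma}
\end{equation}
To bound $\Gamma_0$ from below, draw $X'$ from $P_{X|W}$, independently of everything else given $W$. As $X'$ is uniform, nonnegativity of relative entropy gives
\[
I(W;B)\ge I(X';W')\ge\theta E\langle W',X'\rangle-n\log\cosh\theta .
\]
By superadditivity of relative entropy with respect to a product law, and by Pinsker's inequality, $E\|E[X|W]-W\tanh\theta\|^2\le2\Gamma$. Hence
\[
\Gamma_0\ge-\theta E\langle W-W',E[X|W]\rangle\ge-2\theta^2\eta-2\theta\sqrt{2\eta\Gamma}.
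\]
If $\Gamma_0<0$, then $\Gamma\le s\eta$ by \eqref{eq:gamma}. In all cases, therefore,
\begin{equation}
\Gamma_0\ge\Gamma_+-K\lambda\sqrt s\,\eta .
\label{eq:gamma0}
\end{equation}

\smallskip\noindent\emph{Step 2: An adaptive observation.}
We construct $Y=(Y_1,\dots,Y_n)$ recursively, using constants $\varepsilon$ and $\Lambda$ that are fixed below. Let $V_i=(W,Y^{i-1})$, and let $Q_i$ be the conditional law of $(X_i,T_i)$ given $V_i$. Put $\omega_i=\pm1$ if $Q_i$ is at total variation distance less than $\varepsilon$ from $\pm P_0$, and $\omega_i=0$ otherwise. Using fresh randomness, generate $Y_i$ as follows.
\begin{itemize}
\item If $\omega_i\ne0$, pass $(\omega_iA_i,\omega_iB_i)$ through the channel of Lemma \ref{lem:Y}.
\item If $\omega_i=0$, let $Y_i=A_i$ with probability $\Lambda\lambda$, and let $Y_i$ be an erasure otherwise.
\end{itemize}
Call position $i$ \emph{defective} if $\omega_i=0$, or if $\omega_i\ne0$ and $\omega_iC_i\ne(\omega_iA_i)\wedge(\omega_iB_i)$. Let $N$ be the expected number of defective positions. Let
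\[
\cM=\{i:\omega_i=-W_i\},\qquad M=E|\cM| .
\]

Let $\xi_i$ be the conditional law of $X_i$ given $(T,X_{i+1}^n)$. It is unchanged by further conditioning on variables generated from $T$ with independent randomness, such as $W$, $W'$ and $Y$. Define
\[
g_i=\begin{cases}\KL\big(\xi_i\,\|\,\pi(\omega_i\,\cdot\,|\omega_iT_i)\big),&\omega_i\ne0,\\ \KL\big(\xi_i\,\|\,\nu_r(\cdot|C_i)\big),&\omega_i=0,\end{cases}
\qquad
u_i=\begin{cases}\KL\big(P_{Y_i|B,V_i}\|P_{Y|B}(\cdot|\omega_iB_i)\big),&\omega_i\ne0,\\0,&\omega_i=0.\end{cases}
\]
Here $P_{Y|B}$, and $P_Y$ below, are the single-letter laws from Lemma \ref{lem:Y}. Also put
\[
v_i=E[X_i|V_i]-W_i\tanh\theta,\qquad G=\sum_iEg_i,\qquad U=\frac1\lambda\sum_iEu_i,\qquad\Upsilon=\sum_iEv_i^2 .
\]

We need one estimate on $Y_i$. Let $\cG$ consist of $V_i$, possibly together with $X_{i+1}^n$ and a variable generated from $(T,W)$ with independent randomness. Suppose that $\omega_i=1$. Then
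\[
\Pr(Y_i=1|\cG)-P_Y(1)=\tau\big(E[m(A_i,B_i)|\cG]-\tanh\theta\big).
\]
The mean of $\xi_i$ differs from $m(A_i,B_i)$ by at most $\sqrt{2g_i}+2\cdot\ind\{i\text{ defective}\}$. We bound relative entropy by $\chi^2$-divergence and use $P_Y(1)\ge\kappa\lambda$. By mirror symmetry, we obtain for either sign of $\omega_i$
\begin{equation}
\KL(P_{Y_i|\cG}\|P_Y)\le K_1\lambda\Big[(E[X_i|\cG]-\omega_i\tanh\theta)^2+E[g_i|\cG]+\Pr(i\text{ defective}|\cG)^2\Big].
\label{eq:weak}
\end{equation}
The constant $K_1$ does not depend on $\varepsilon$ or $\Lambda$.

Fix $\varepsilon$ so small that the two neighborhoods defining $\omega_i$ are disjoint, $K_1\varepsilon\le\kappa_1/2$, and $\varepsilon\le(p-\frac12)/2$. By Lemma \ref{lem:hyp} and compactness, we can then fix $\Lambda$ so that
\begin{equation}
\Lambda\Big[I_Q(A;B)+(E_QX)^2+E_Q\KL(Q_{X|T}\|\nu_r)\Big]-\ell(Q)\ge-\delta+\kappa
\label{eq:far}
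\end{equation}
for every $Q$ at distance at least $\varepsilon$ from both $P_0$ and $-P_0$. Indeed, on this compact set the bracket is lower semicontinuous, and $\delta-\ell(Q)>0$ wherever the bracket vanishes.

\smallskip\noindent\emph{Step 3: The basic lower bound.}
For each value of $V_i$, let $j_i$ be the value of $I(A;Y_i)+I(B;Y_i)-I(A,B;Y_i)$ under the conditional law given $V_i$. The chain rule gives
\[
I(A;B)=I(W;B)+I(A;B|W)=I(W;B)+\sum_iEj_i+I(A;B|W,Y).
\]
Define
\[
\Delta_i=j_i+E\big[\KL(\xi_i\|\nu_r(\cdot|C_i))-\lambda X_i(qA_i+pB_i)\,\big|\,V_i\big]-f-\log\cosh\theta .
\]
Applying the chain rule also to the relative entropy in $\Delta$, we get
\begin{equation}
\Delta\ge\Gamma_0+\sum_iE\big[\Delta_i+\theta W_iE[X_i|V_i]\big].
\label{eq:sum}
\end{equation}
We claim that, for every value of $V_i$,
\begin{equation}
\Delta_i+\theta\omega_iE[X_i|V_i]\ge E\big[u_i+\tfrac12g_i+\kappa\lambda\ind\{i\text{ defective}\}\,\big|\,V_i\big]-K\lambda\big(E[X_i|V_i]-\omega_i\tanh\theta\big)^2 .
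\label{eq:letter}
\end{equation}

Suppose that $\omega_i=1$; the case $\omega_i=-1$ is its mirror image. Write $j_i$ as a sum of four conditional entropies of $Y_i$, compare each with the corresponding single-letter law, and use \eqref{eq:iota}. Dropping the nonnegative divergence associated with $A$ gives
\[
j_i\ge E[u_i+\iota(A_i,B_i)|V_i]-\KL(P_{Y_i|V_i}\|P_Y).
\]
By the definition of $\pi$,
\[
E[\KL(\xi_i\|\nu_r)-X_i\gamma(A_i,B_i)|V_i]=E[g_i-\log Z(T_i)|V_i].
\]
The left side of \eqref{eq:letter} is therefore at least $E[u_i+g_i+\rho(T_i)|V_i]-\KL(P_{Y_i|V_i}\|P_Y)$. Since $\Pr(i\text{ defective}|V_i)\le\varepsilon$, the claim follows from \eqref{eq:weak}, Lemma \ref{lem:kkt}(ii) and the choice of $\varepsilon$.

Suppose that $\omega_i=0$. Then $Y_i$ is generated from $A_i$ alone, so $j_i\ge\Lambda\lambda I_{Q_i}(A;B)$. By convexity, $E[g_i|V_i]\ge E_{Q_i}\KL((Q_i)_{X|T}\|\nu_r)$. The claim now follows from \eqref{eq:far}, \eqref{eq:fdelta}, $\Lambda\lambda\le\frac12$ and $\log\cosh\theta\le K\lambda^2$.

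It remains to replace $\omega_i$ by $W_i$. They differ in at most $N+M$ positions on average, and in those positions
\[
\theta(W_i-\omega_i)E[X_i|V_i]\ge-2\theta|v_i|\ge-\theta\big(\sqrt s+v_i^2/\sqrt s\big).
\]
Also, $(E[X_i|V_i]-\omega_i\tanh\theta)^2\le2v_i^2+8\theta^2\ind\{\omega_i\ne W_i\}$. Combining \eqref{eq:sum} and \eqref{eq:letter}, we obtain
\begin{equation}
\Delta\ge\Gamma_0+\tfrac12G+\lambda U+\kappa\lambda N-K\lambda\sqrt s\,(N+M)-K\lambda\Upsilon/\sqrt s .
\label{eq:basic}
\end{equation}
The remaining steps bound $\Upsilon$, $M$ and $\eta$. We write $\Theta=\Gamma+G+N$.

\smallskip\noindent\emph{Step 4: The observation reveals little.}
Let $O$ be any variable generated from $(T,W)$ with independent randomness. We show that
\begin{align}
I(O;Y|W)&\le K\lambda\big[\Theta+M+I(O;X|W)\big],\label{eq:sdpi}\\
\Upsilon&\le K\big[\Gamma+\lambda(\Theta+M)\big].\label{eq:ups}
\end{align}
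Let $\chi_i=P_Y$ if $\omega_i\ne0$. If $\omega_i=0$, let $\chi_i$ be the law that $Y_i$ would have for a uniform $A_i$. With $\cG_i=(V_i,O,X_{i+1}^n)$, put
\[
\Sigma_X=\sum_iE\,\KL(P_{X_i|\cG_i}\|\mu_{\theta W_i}),\qquad\Sigma_Y=\sum_iE\,\KL(P_{Y_i|\cG_i}\|\chi_i).
\]
A position with $\omega_i=0$ contributes at most $\Lambda\lambda\log2$ to $\Sigma_Y$. For the other positions we use \eqref{eq:weak} and Pinsker's inequality. This gives
\begin{equation}
\Sigma_Y\le K\lambda(\Sigma_X+G+N+M).
\label{eq:SY}
\end{equation}
Now consider
\[
L_i=E\log\frac{P(Y^i,X_{i+1}^n|W,O)}{\prod_{j\le i}\chi_j(Y_j)\prod_{j>i}\mu_{\theta W_j}(X_j)} .
\]
The difference $L_i-L_{i-1}$ is the $i$-th term of $\Sigma_Y-\Sigma_X$, and $L_0=\Gamma+I(O;X|W)$. The product $\prod_j\chi_j$ is a conditional law for $Y$ given $W$ that does not involve $O$. Hence $L_n\ge I(O;Y|W)\ge0$. Also $L_n\le\Sigma_Y$, by the chain rule and convexity.

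Thus $\Sigma_X\le L_0+\Sigma_Y$, and \eqref{eq:SY} gives $\Sigma_X\le2L_0+K\lambda(G+N+M)$. Substituting this into \eqref{eq:SY} proves \eqref{eq:sdpi}. Taking $O$ constant and using $\Upsilon\le2\Sigma_X$ proves \eqref{eq:ups}.

\smallskip\noindent\emph{Step 5: The central word is balanced on sets that are cheap to describe.}
Write $\tilde A_i=W_iA_i$, $\tilde B_i=W_iB_i$ and $\tilde C_i=W_iC_i$. Let $\cS$ be a set of positions generated from $(T,W)$ with independent randomness, and let $S=E|\cS|$. Then
\begin{equation}
\Big|E\sum_{i\in\cS}\tilde C_i\Big|\le K\lambda S+K\sqrt{S\big[\Gamma+G+I(\cS;X|W)\big]} .
\label{eq:balance}
\end{equation}
To see this, note that $E\|E[X|W,\cS]-W\tanh\theta\|^2\le2[\Gamma+I(\cS;X|W)]$. By the Cauchy--Schwarz inequality, the right side of \eqref{eq:balance} therefore bounds $|E\sum_{i\in\cS}W_iX_i|$. In this last expectation, $X_i$ may be replaced by the mean of $\xi_i$, which differs from $rC_i$ by at most $K\lambda+\sqrt{2g_i}$. A second use of the Cauchy--Schwarz inequality gives \eqref{eq:balance}.

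\smallskip\noindent\emph{Step 6: The word $W$ rarely has the wrong sign.}
We show that
\begin{equation}
M\le K\Theta .
\label{eq:M}
\end{equation}
The plan is to locate a fixed fraction of $\cM$ at little cost in information. Flipping $W$ there brings it closer to $A$, which \eqref{eq:opt} limits.

Let $\Omega_i=\ind\{\tilde A_i=-1,\tilde C_i=1\}$. A position outside $\cM$ with $\Omega_i=1$ is defective. For $i\in\cM$, the conditional probability that $\Omega_i=1$ given $V_i$ is at least $p(1-q)-\varepsilon\ge(p-\frac12)/2$. So, for a constant $\kappa_0>0$,
\begin{equation}
E\sum_{i\notin\cM}\Omega_i\le N,\qquad E\sum_{i\in\cM}\Omega_i\ge2\kappa_0M,\qquad E\|\Omega\|^2\le N+M .
\label{eq:omega}
\end{equation}
Let $O_\sigma$ be $\sqrt\sigma\,\Omega$ plus an independent standard Gaussian vector. For $\sigma\le s^2$,
\begin{equation}
I(O_\sigma;X,T|W)=I(O_\sigma;\Omega|W)\le s^2(N+M)/2 .
\label{eq:Ocheap}
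\end{equation}
Put $h=E[\Omega|W,O_\sigma]$ and $h'=E[\Omega|W,O_\sigma,Y]$. The I-MMSE identity \cite{GSV} states that the derivative in $\sigma$ of the mutual information across this Gaussian channel is half the minimum mean squared error. Applying it conditionally on $W$ and on $(W,Y)$ gives
\[
\frac12\int_0^{s^2}E\|h-h'\|^2\,d\sigma=I(\Omega;O_{s^2}|W)-I(\Omega;O_{s^2}|W,Y)=I(O_{s^2};Y|W).
\]
By \eqref{eq:sdpi}, \eqref{eq:Ocheap} and $\lambda=s^4$, we can fix $\sigma\le s^2$ such that
\[
\zeta:=E\|h-h'\|^2\le Ks^2(\Theta+M).
\]

Let $\cS=\{i:h_i>\kappa_0\}$ and $S=E|\cS|$. Since $\cM$ is determined by $(W,Y)$, we may replace $\Omega_i$ by $h_i'$ in the first two sums of \eqref{eq:omega}. The second then gives $2\kappa_0M\le\kappa_0M+S+\sqrt{M\zeta}$. For each $i\in\cS$, either $h_i'>\kappa_0/2$ or $|h_i-h_i'|>\kappa_0/2$, so the first bounds $E|\cS\setminus\cM|$. We obtain
\begin{equation}
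M\le K(S+\zeta),\qquad E|\cS\setminus\cM|\le K(N+\zeta).
\label{eq:overlap}
\end{equation}

Next, we have the identity
\[
-\tilde A_i=-\tilde C_i+2\Omega_i-2\cdot\ind\{\tilde A_i=1,\tilde C_i=-1\}.
\]
For $i\in\cM$, the last event makes $i$ defective. Also, $E\sum_{i\in\cS}\Omega_i=E\sum_{i\in\cS}h_i\ge\kappa_0S$. Using \eqref{eq:balance}, \eqref{eq:Ocheap} and \eqref{eq:overlap}, we get
\[
-E\sum_{i\in\cS}\tilde A_i\ge2\kappa_0S-K(N+\zeta)-K\lambda S-K\sqrt{S(\Theta+s^2M)} .
\]
The left side is the decrease in $Ed_H(A,W)$ obtained by flipping $W$ on $\cS$. By \eqref{eq:opt} and \eqref{eq:Ocheap}, it is at most $s(N+M)/2$. Hence $S\le K(\Theta+sM)$. Now \eqref{eq:overlap} gives $M\le K(\Theta+sM)$, and \eqref{eq:M} follows for small $s$.

\smallskip\noindent\emph{Step 7: The two decoders rarely disagree.}
We show that
\begin{equation}
\eta\le K(\Theta+U).
\label{eq:eta}
\end{equation}
Let $\cS'=\{i:W_i\ne W_i'\}$, so that $E|\cS'|=\eta$. Since $(W,B)$ and $(W',B)$ have the same law,
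\begin{equation}
E\sum_{i\in\cS'}\tilde B_i=\tfrac12E\langle W-W',B\rangle=0 .
\label{eq:unbiased}
\end{equation}
It follows that the set $\mathcal T=\{i\in\cS':\omega_i=W_i,\ \tilde B_i=1\}$ satisfies $\eta/2-N-M\le E|\mathcal T|\le\eta$.

Let $\beta_i=\Pr(\tilde A_i=-1|B,V_i)$, and let $\beta^*=P(A=-1|B=1)\ge\kappa$ be its single-letter counterpart. Suppose that $\omega_i=W_i$ and $\tilde B_i=1$. The two laws compared in $u_i$ then give the letter $1$ probabilities that are at most $K\lambda$ and differ by
\[
\big(k(1,1)-k(-1,1)\big)\,|\beta_i-\beta^*| .
\]
The relative entropy between Bernoulli laws with parameters $x,y$ is at least $(x-y)^2/(2\max\{x,y\})$. So Lemma \ref{lem:Y} gives $u_i\ge\kappa\lambda(\beta_i-\beta^*)^2$. As $W'$ is generated from $B$, conditioning on it does not change $\beta_i$. Therefore
\begin{equation}
E\sum_{i\in\mathcal T}\ind\{\tilde A_i=-1\}=E\sum_{i\in\mathcal T}\beta_i\ge\beta^*(\eta/2-N-M)-K\sqrt{\eta U}.
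\label{eq:belief}
\end{equation}
For every $i\in\cS'$,
\[
\tilde C_i\le\tilde B_i-2\cdot\ind\{i\in\mathcal T,\tilde A_i=-1\}+2\cdot\ind\{i\text{ defective or }i\in\cM\}.
\]
We sum this over $\cS'$ and use \eqref{eq:unbiased} and \eqref{eq:belief}. Comparing the result with \eqref{eq:balance} and \eqref{eq:cheap} gives
\[
\beta^*\eta\le K(N+M)+K\sqrt{\eta U}+K\lambda\eta+K\sqrt{\eta(\Gamma+G+s\eta)} .
\]
For small $s$, this and \eqref{eq:M} imply \eqref{eq:eta}.

\smallskip\noindent\emph{Step 8: Collecting the estimates.}
Let $\Xi=\Gamma_++G+N+U$. By \eqref{eq:gamma}, \eqref{eq:M} and \eqref{eq:eta}, $\Theta+M+\eta\le K(\Xi+s\eta)$. Hence
\begin{equation}
\Theta+M+\eta\le K\Xi .
\label{eq:all}
\end{equation}
Then \eqref{eq:ups} and \eqref{eq:gamma} give $\Upsilon\le K(\Gamma_++s\Xi)$. Substituting these bounds and \eqref{eq:gamma0} into \eqref{eq:basic}, we find
\[
\Delta\ge\Big(1-\frac{K\lambda}{\sqrt s}\Big)\Gamma_++\tfrac12G+\lambda U+\kappa\lambda N-K\lambda\sqrt s\,\Xi
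\ge\lambda\big(\kappa-K\sqrt s\big)\Xi .
\]
For small $\lambda$ the last factor in parentheses is at least $\kappa/2$, which proves (i). Part (ii) follows from \eqref{eq:all}.
\end{proof}

\textbf{Discussion:} Classical wringing bounds the average dependence between letters by a quantity that vanishes with the excess rate. This suffices at zero excess rate, but it leaves an error at every positive excess rate. In the proof above, each error term is bounded by a multiple of $\Xi$, and $\Xi$ is itself penalized in $\Delta$. This is what makes the result exact. The binary alphabet is used in Lemma \ref{lem:Y}, where conditional independence reduces to a single quadratic equation. The ternary example of \cite{BCL} shows that ZB cannot be optimal for all sources and distortion measures.

\section{Points on the boundary}

We first recall the solution without excess rate \cite{BZ,Ahlswede}. For $D_{12}<1/2$, define $r_D$, $p_D$ and $q_D$ by
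\[
r_D=1-2D_{12},\qquad D_1=D_{12}+r_D(p_D-\tfrac12),\qquad D_2=D_{12}+r_D(q_D-\tfrac12).
\]
The curved boundary of the no-excess-rate region is the surface
\[
\mathcal W=\{\mathbf D:\ 0\le D_{12}<\tfrac12,\ \ \tfrac12<p_D<1,\ \ p_Dq_D=\tfrac12\}.
\]
Each of its points is achieved by the law $P_0$ with parameters $(r_D,p_D)$. For $\mathbf D^*\in\mathcal W$, let $I_1=I(X;A)$ and $I_2=I(X;B)$ under this law. The following theorem determines the RD region on both sides of $\mathcal W$.

\begin{thm}\label{thm:region}
Let $\mathbf D^*\in\mathcal W$ and $\epsilon>0$. There is a relatively open neighborhood of $\mathbf D^*$ in $[0,\infty)^3$ in which:

(i) $R^*(\mathbf D)=R_{ZB}(\mathbf D)$.

(ii) If $R_1\ge I_1+\epsilon$ and $R_2\ge I_2+\epsilon$, then $(R_1,R_2,\mathbf D)$ is in the RD region if and only if $R_1+R_2\ge R_{ZB}(\mathbf D)$.

(iii) If $p_Dq_D<\frac12$, then $R_X(D_{12})<R^*(\mathbf D)<R_{EC}(\mathbf D)$.
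\end{thm}

\begin{rem}
We have $I_1+I_2<R_X(D_{12}^*)$, because $A$ and $B$ are dependent given $X$ under $P_0$. For small $\epsilon$, part (ii) therefore describes a four-dimensional piece of the boundary of the five-dimensional RD region.
\end{rem}

\begin{rem}
In case (iii), the proof shows that every sequence of codes approaching $R^*(\mathbf D)$ has $\Delta=o(n)$ for a suitable fixed $\lambda>0$. Remark \ref{rem:common} thus applies to all such codes.
\end{rem}

\begin{proof}
Let $(r^*,p^*,q^*)$ be the parameters of $\mathbf D^*$. If $p_Dq_D\ge\frac12$, the law $P_0$ with parameters $(r_D,p_D)$ meets the distortion constraints at sum rate $R_X(D_{12})$. Then (i) and (ii) follow from Theorem \ref{thm:ZB}. We assume from now on that $p_Dq_D<\frac12$.

We first check that $R_{ZB}(\mathbf D)>R_X(D_{12})$. Otherwise, \eqref{eq:lag} with $\lambda=0$ and $r=r_D$ shows that an optimal $V$ has $\Phi(P_{X,T|V})=0$ almost surely. Take $p=p_D$, so that $q>q_D$. The distortion constraints give $E\,\ell(P_{X,T|V})>\delta$, which contradicts Lemma \ref{lem:hyp}.

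Next, choose a subgradient $-(\lambda_1,\lambda_2,\lambda_{12})$ of $R_{ZB}$ at $\mathbf D$. If $D_{12}=0$, we restrict $R_{ZB}$ to the face $D_{12}=0$ and use only $(\lambda_1,\lambda_2)$. The multipliers are nonnegative. Moreover $(\lambda_1,\lambda_2)\ne0$, since $R_{ZB}(1,1,D_{12})=R_X(D_{12})$. We claim that, as $\mathbf D\to\mathbf D^*$, they have the form \eqref{eq:mult} with
\begin{equation}
\lambda\to0,\qquad p\to p^*,\qquad r\to r^*,
\label{eq:limits}
\end{equation}
where $r=1$ if $D_{12}=0$.

For $(p',q')$ near $(p^*,q^*)$, consider the test channel with constant $V$ in which
\[
\Pr(A=1)=p',\qquad\Pr(B=1)=q',\qquad\Pr(A=B=1)=\tfrac12,\qquad C=A\wedge B,
\]
and $X$ is the output of $\nu_{r_D}$ with input $C$. Its excess rate is $I(A;B)\le K(p'q'-\frac12)^2$. The subgradient inequality gives
\[
r_D\big[\lambda_1(p_D-p')+\lambda_2(q_D-q')\big]\le K(p'q'-\tfrac12)^2 .
\]
Taking $(p',q')=(p_D-x,q_D-x)$ for arbitrarily small fixed $x>0$ shows that $\lambda_1+\lambda_2\to0$. Taking $p'q'=\frac12$ shows that every limiting direction of $(\lambda_1,\lambda_2)$ is normal to this hyperbola at $(p^*,q^*)$, and is thus proportional to $(q^*,p^*)$. Finally, if $D_{12}>0$, the subgradient inequality at $(1,1,d)$ gives
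\[
R_X(d)\ge R_X(D_{12})-\lambda_{12}(d-D_{12})-\lambda_1-\lambda_2\qquad\text{for all }d\ge0 .
\]
Hence $\lambda_{12}\to|R_X'(D_{12}^*)|$, which is infinite when $D_{12}^*=0$. Equivalently, $r\to r^*$. This proves \eqref{eq:limits}, so Theorem \ref{thm:main} applies whenever $\mathbf D$ is close enough to $\mathbf D^*$.

Since the multipliers support $R_{ZB}$ at $\mathbf D$, \eqref{eq:lag} gives
\begin{equation}
R_{ZB}(\mathbf D)+\sum_{\mathcal K}\lambda_{\mathcal K}D_{\mathcal K}=f+\lambda(p+q)+\log(1+r).
\label{eq:support}
\end{equation}
On the other hand, every code satisfies
\[
n(R_1+R_2)\ge I(J_1;J_2)+H(J_1,J_2)\ge I(A;B)+I(X;T).
\]
For $r<1$, expanding $I(X;T)$ as in \eqref{eq:lag} yields
\begin{equation}
R_1+R_2+\sum_{\mathcal K}\lambda_{\mathcal K}d_{\mathcal K}\ge\frac{\Delta}{n}+f+\lambda(p+q)+\log(1+r).
\label{eq:code}
\end{equation}
For $r=1$, we replace $C$ by $X$. By Fano's inequality, \eqref{eq:code} still holds up to a term that vanishes as $d_{12}\to0$. Now \eqref{eq:support}, \eqref{eq:code} and $\Delta\ge0$ give $R^*(\mathbf D)\ge R_{ZB}(\mathbf D)$. Together with Theorem \ref{thm:ZB}, this proves (i).

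If $(V,T)$ attains $R_{ZB}(\mathbf D)$, then by \eqref{eq:lag} and \eqref{eq:support} each conditional law $P_{X,T|V}$ minimizes $F_\lambda$. By Lemma \ref{lem:kkt} and \eqref{eq:limits}, these laws approach $\pm P_0$. Thus $I(X;V,A)\to I_1$ and $I(X;V,B)\to I_2$, which proves (ii).

In the EC scheme, each $P_{X,T|V}$ has a uniform $X$-marginal. By Lemma \ref{lem:kkt}, no minimizer of $F_\lambda$ has this property. Hence \eqref{eq:lag} and \eqref{eq:support} give $R_{EC}(\mathbf D)>R_{ZB}(\mathbf D)$, which completes the proof of (iii).
\end{proof}

\begin{example}
Consider the classical symmetric problem, with $D_{12}=0$, $D_1=D_2=D$ and $R_1=R_2=R$. Take $r=1$ and $p=q=1/\sqrt2$, and put $z=e^{-\lambda_1}$ and $\varrho=P_X(-1)/P_X(1)$. By Lemma \ref{lem:kkt}, $X=A\wedge B$, and the ratio $P_{AB}/(P_AP_B)$ is proportional to $\varrho,z,z,1$ at $(1,1)$, $(1,-1)$, $(-1,1)$, $(-1,-1)$. Consistency of the marginals forces $A$ and $B$ to have the same odds $w=P_A(-1)/P_A(1)$, with
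\[
\varrho=z+(1-z)w,\qquad\varrho^2=2zw+w^2 .
\]
Solving these equations gives
\[
z=\frac{2w^2}{(1-w)^2},\qquad\varrho=\frac{w(1+w)}{1-w},\qquad D=\frac{zw}{\varrho(1+\varrho)} ,
\]
and
\[
I(A;B)-H(X)=2\log\frac{1-w^2}{1+w^2}+2D\log z .
\]
An equal mixture of $P$ and $-P$ has sum rate $2\log2+I(A;B)-H(X)$, where the information quantities are evaluated under $P$. By \eqref{eq:code}, this is optimal for small $\lambda$, and by symmetry it can be split equally between the descriptions. This proves \eqref{eq:curve}.

The optimal common variable $V$ is a uniform bit. Given $V$, the source letter is the minimum of the two side reconstructions when $V=1$, and their maximum when $V=-1$. The excess rate is $I(X;V)+I(A;B|V)$. By the expansions in the proof of Lemma \ref{lem:kkt}, each of the two terms equals $\frac12(\sqrt2-1)^2\lambda^2(1+o(1))$. To leading order, an optimal code therefore spends half of its excess rate on the common codeword.
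\end{example}

\section{Conclusion}

We proved that the ZB scheme attains the minimum sum rate for two descriptions of a binary symmetric source under Hamming distortion, throughout a neighborhood of the no-excess-rate surface. Wherever the excess rate is positive in this neighborhood, the EC scheme is strictly suboptimal and every optimal code contains a common codeword. In the symmetric case with lossless central reconstruction, the optimal trade-off is \eqref{eq:curve}. Whether this curve remains optimal for all $0<w\le\sqrt2-1$ is open.

\end{document}
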